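\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\FS}{\alpha_{\rm FS}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Weighted interpolation inequalities on the sphere: optimal constants on both sides of the Felli-Schneider threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the weighted interpolation inequalities on the sphere whose critical case is the Caffarelli-Kohn-Nirenberg inequality. In the symmetry range of the weights, their optimal constants were recently estimated from above and from below by E.~Bou Dagher and J.~Dolbeault. We prove that, in the whole of this range and for every exponent, the optimal constant is the spectral gap. We then turn to the symmetry breaking range, where the curvature terms of the carr\'e du champ method have the wrong sign. A new integral identity shows that, if the effective dimension is at least five, the optimal constant is still the spectral gap for all exponents up to an explicit value larger than two. This includes the logarithmic Sobolev inequality. Both results are deduced from a uniqueness theorem for the Euler-Lagrange equation.

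\medskip\noindent{\bf Keywords} Caffarelli-Kohn-Nirenberg inequalities $\cdot$ Logarithmic Sobolev inequality $\cdot$ Optimal constants $\cdot$ Symmetry breaking $\cdot$ Carr\'e du champ $\cdot$ Rigidity

\medskip\noindent{\bf Mathematics Subject Classification (2020)} primary: 26D10 $\cdot$ 35J61 $\cdot$ 35B53; secondary: 46E35 $\cdot$ 58J50
\end{abstract}

\section{Introduction}\label{Sec:Intro}

Let $d\ge2$ be an integer and let $n>d$, $\alpha>0$ be real numbers. On $\S^d$, with coordinates $(\theta,\omega)\in(0,\pi)\times\S^{d-1}$, consider the probability measure $d\sigma$ proportional to $(\sin\theta)^{n-1}\,d\theta\,d\omega$ and the inequality
\begin{equation}\label{Ineq}
\int_{\S^d}\left(\alpha^2\,|\partial_\theta u|^2+\frac{|\nabla_\omega u|^2}{\sin^2\theta}\right)d\sigma\ge\frac{\mathcal C(p)}{p-2}\,\Big(\|u\|_p^2-\|u\|_2^2\Big)\,,
\end{equation}
where $1\le p\le2^*:=2n/(n-2)$. Norms are taken with respect to $d\sigma$ and $\mathcal C(p)$ is the optimal constant. If $p=2$, the right-hand side is understood as its limit, $\frac12\,\mathcal C(2)\int u^2\log\big(u^2/\|u\|_2^2\big)\,d\sigma$. If $p=2^*$, a stereographic projection relates~\eqref{Ineq} to the inequalities of L.~Caffarelli, R.~Kohn and L.~Nirenberg,~\cite{CKN}. Their optimal functions are radial if and only if
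\[
\alpha\le\FS:=\sqrt{\frac{d-1}{n-1}}\,,
\]
according to~\cite{FS,DEL}. We speak of the \emph{symmetry range} if $\alpha\le\FS$ and of the \emph{symmetry breaking range} otherwise.

The family~\eqref{Ineq} was introduced by E.~Bou Dagher and J.~Dolbeault in~\cite{BD}. A linearization around the constants bounds $\mathcal C(p)$ by the spectral gap
\[
\lambda_\star:=\min\left\{n\,\alpha^2\,,\;d-1+\frac\alpha2\Big(\sqrt{\alpha^2\,(n-2)^2+4\,(d-1)}-(n-2)\,\alpha\Big)\right\},
\]
which equals $n\,\alpha^2$ exactly in the symmetry range. In that range, it is proved in \cite[Theorem~2]{BD} that
\begin{equation}\label{BD}
\frac p{2^*}\,n\,\alpha^2\le\mathcal C(p)\le\mathcal C(2^*)=n\,\alpha^2\,.
\end{equation}
This leaves $\mathcal C(p)$ undetermined for $1<p<2^*$. For instance, the logarithmic Sobolev constant is only located between $(n-2)\,\alpha^2$ and $n\,\alpha^2$. In the symmetry breaking range we are not aware of any value of $\mathcal C(p)$ with $p>1$. The question is whether a function far from the constants can do better than the linearization.

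On the round sphere, this is ruled out by differentiating the deficit of the inequality along a nonlinear diffusion and writing the derivative as a sum of squares. In our setting there is a remainder, which involves only angular derivatives. If $\alpha\le\FS$, we show that the exponent of the diffusion can be chosen, for each $p$, so that the remainder has a good sign after an integration in $\omega$.

If $\alpha>\FS$, the remainder is already negative at the linearized level. The first eigenfunctions are then $(\sin\theta)^\eta\,\omega_i$ with $\eta<1$, and their Hessian is not a multiple of the metric. We therefore replace the usual squares by three others, which vanish on these functions. This creates cubic terms, which have no sign. Our main observation is that a single parameter can be tuned so that all of them cancel, and that what is left is controlled by the curvature of $\S^{d-1}$.

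\medskip Theorem~\ref{Thm:T1} closes the gap in~\eqref{BD}. Theorem~\ref{Thm:T2} gives optimal constants for all $\alpha>\FS$, under the restrictions $n\ge5$ and $p\le p_\star$ for some explicit $p_\star>2$. We do not determine $\mathcal C(p)$ in the rest of the symmetry breaking range. Both theorems follow from the rigidity result of Theorem~\ref{Thm:T3}.

\medskip We end this introduction by placing the method in the literature. Without weights, the optimal constant is due to \cite{BVV,Be93}, after earlier results in~\cite{MW,GS}. The carr\'e du champ method goes back to~\cite{BE}, and its relation with nonlinear diffusions is explained in~\cite{DEL14}. It applies in its pointwise form, see~\cite{BGL}, only if $\alpha^2\le(d-2)/(n-2)$. The idea of gaining the interval up to $\FS$ by an integration on $\S^{d-1}$ is due to J.~Dolbeault, M.J.~Esteban and M.~Loss,~\cite{DEL}, and Section~\ref{Sec:Sym} is an adaptation of it. It has been used for subcritical inequalities on $\mathbb R^d$ in~\cite{DELM}, and for the critical case of~\eqref{Ineq} in~\cite{DGZ,BD}. The computations of Section~\ref{Sec:Prelim} are of the same type as those of~\cite{BVV,DEL14}. The identity of Section~\ref{Sec:Breaking} seems to be new.

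\section{Notations, main results and consequences}\label{Sec:Main}

We set
\[
k:=d-1\,,\quad N:=n-1\,,\quad\mathsf s:=\sin\theta\,,\quad\mathsf c:=\cot\theta\,,
\]
so that $1\le k<N$. A prime denotes a derivative in $\theta$. Let $F$ be the sphere of dimension $k$ and radius $\alpha$. From now on, $\nabla$ and $\Delta$ are the gradient and the Laplacian of $F$. The first positive eigenvalue of $-\Delta$ is $\mu:=k/\alpha^2$, and the Ricci curvature of $F$ is $\frac{k-1}k\,\mu$. The operator
\[
\mathcal Lu:=u''+N\,\mathsf c\,u'+\frac{\Delta u}{\mathsf s^2}
\]
is symmetric with respect to $d\sigma$, with \emph{carr\'e du champ}
\[
\Gamma(u,v):=u'\,v'+\frac{\nabla u\cdot\nabla v}{\mathsf s^2}\,.
\]
The left-hand side of~\eqref{Ineq} is $\alpha^2\int\Gamma(u,u)\,d\sigma$. Let $\mathrm H^1$ be the space of functions in $\mathrm L^2(d\sigma)$ for which it is finite. Since $n>2$, the poles have zero capacity. The embedding $\mathrm H^1\subset\mathrm L^{2^*}(d\sigma)$ holds by~\eqref{BD}, the space being independent of $\alpha$. By the local Rellich theorem and H\"older's inequality, the embedding in $\mathrm L^p(d\sigma)$ is compact if $p<2^*$.

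We define $\eta>0$ by
\[
\eta\,(\eta+N-1)=\mu\,,
\]
so that $\alpha\le\FS$ means $\mu\ge N$, that is, $\eta\ge1$. For any $a\in\mathbb R$ we have
\begin{equation}\label{Power}
(\mathsf s^a)''+N\,\mathsf c\,(\mathsf s^a)'-\mu\,\mathsf s^{a-2}=\big(a\,(a+N-1)-\mu\big)\,\mathsf s^{a-2}-a\,(a+N)\,\mathsf s^a\,.
\end{equation}
Hence $\mathsf s^\eta\,\omega_1$ is an eigenfunction of $-\mathcal L$ with eigenvalue $\eta\,(\eta+N)$. The function $\cos\theta$ is another one, with eigenvalue $n$, and
\[
\lambda:=\min\big\{n,\eta\,(\eta+N)\big\}=\lambda_\star/\alpha^2\,.
\]

\begin{thm}\label{Thm:T1} Assume that $n>d\ge2$ and $\alpha\le\FS$. Then $\mathcal C(p)=n\,\alpha^2$ for any $p\in[1,2^*]$.\end{thm}

\begin{thm}\label{Thm:T2} Assume that $n>d\ge2$, $n\ge5$ and $\alpha>\FS$. Let $p_\star\in(2,2^*)$ be given by~\eqref{pstar}. Then
\[
\mathcal C(p)=\lambda_\star=d-1+\alpha^2\,\eta\quad\forall\,p\in[1,p_\star]\,.
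\]
\end{thm}

In particular, if $d\ge5$, the logarithmic Sobolev constant is equal to the spectral gap for all values of $n$ and $\alpha$. Both results rely on the equation
\begin{equation}\label{EL}
-\,\mathcal Lu=\frac\ell{p-2}\,\big(u^{p-1}-u\big)\,,\quad u\in\mathrm H^1\,,\quad u\ge0\,,\quad u\not\equiv0\,.
\end{equation}

\begin{thm}\label{Thm:T3} Let $n>d\ge2$ and $\ell>0$. Assume that one of the following conditions holds:
\begin{description}
\item[(i)] $\alpha\le\FS$ and $2<p<2^*$,
\item[(ii)] $\alpha>\FS$, $n\ge5$ and $2<p\le p_\star$.
\end{description}
Then $u=1$ is the only weak solution of~\eqref{EL} if and only if $\ell\le\lambda$.\end{thm}

Two consequences are worth noting. They hold under the assumptions of Theorem~\ref{Thm:T1} or of Theorem~\ref{Thm:T2}. By the theorem of L.~Gross,~\cite{Gr}, we have the hypercontractive estimate
\begin{equation}\label{Hyper}
\|e^{t\mathcal L}u\|_q\le\|u\|_r\quad\mbox{if}\quad1<r\le q\le1+(r-1)\,e^{2\lambda t}\,.
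\end{equation}
Next, if $p>2$ is admissible and $q=p/(p-2)$, H\"older's inequality shows that the ground state energy of $-\mathcal L-\mathcal V$ is at least $-\|\mathcal V\|_q$ whenever $\|\mathcal V\|_q\le\lambda/(p-2)$. Nonnegative constant potentials are optimal in this estimate.

\section{Regularity and integral identities}\label{Sec:Prelim}

\subsection{The behavior at the poles}

We say that a bounded smooth function $f$ on $(0,\pi)\times F$ is \emph{admissible} if, for some $\gamma>0$ such that $N+2\gamma>3$,
\begin{equation}\label{Adm}
\big|(\mathsf s\,\partial_\theta)^i\,\nabla^jf\big|\le C\,\mathsf s^\gamma\quad\mbox{for}\quad1\le i+j\le3\,.
\end{equation}
All the integrands met below are then $O(\mathsf s^{2\gamma-4})$, and all the boundary terms produced by integrations by parts in $\theta$ are $O(\mathsf s^{N+2\gamma-3})$. So the integrals converge absolutely and the poles do not contribute.

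\begin{lem}\label{Lem:Reg} Let $u$ solve~\eqref{EL} with $2<p<2^*$. Then $\log u$ is bounded and satisfies~\eqref{Adm} for any $\gamma\in(0,\min\{\eta,1\})$. In particular, it is admissible if $\eta\ge1$ or if $N\ge3$.\end{lem}

\begin{proof} Since $p$ is subcritical, Moser's iteration shows that $u$ is bounded. Away from the poles, $u$ is positive and smooth by the strong maximum principle and elliptic regularity. By symmetry it is enough to consider the pole $\theta=0$.

Let $\Lambda=\ell/(p-2)$, so that $-\mathcal Lu+\Lambda u\ge0$. The function $v=e^{-K\cos\theta}$ satisfies $\mathcal Lv=(K\,n\cos\theta+K^2\,\mathsf s^2)\,v\ge\Lambda\,v$ on $\{\theta\le\pi/4\}$ if $K$ is large. Choose $\epsilon>0$ such that $\epsilon\,v\le u$ on $\{\theta=\pi/4\}$. Testing with $(\epsilon\,v-u)_+$ gives $u\ge\epsilon\,v$ on $\{\theta\le\pi/4\}$. Hence $\log u$ is bounded.

Let $\bar u(\theta)$ be the average of $u$ on $F$. As $\mathcal Lu$ is bounded, $(\mathsf s^N\bar u')'=O(\mathsf s^N)$. The limit of $\mathsf s^N\bar u'$ at $0$ vanishes because $u\in\mathrm H^1$. Therefore $\bar u=u_0+O(\mathsf s^2)$ for some constant $u_0$. By the Poincar\'e inequality on $F$, the bounded function $\phi(\theta):=\|u-\bar u\|_{\mathrm L^2(F)}$ satisfies
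\[
\phi''+N\,\mathsf c\,\phi'-\mu\,\mathsf s^{-2}\,\phi\ge-\,C
\]
wherever it is positive. Fix $a\in(1-N,0)$. By~\eqref{Power}, there are $\theta_0>0$ and $K>0$ such that, for all $\epsilon>0$, the function $K\,\mathsf s^\gamma+\epsilon\,\mathsf s^a$ satisfies the strict reverse inequality on $(0,\theta_0]$ and exceeds $\phi$ at $\theta_0$. It also exceeds $\phi$ near $0$. The maximum principle and the limit $\epsilon\to0$ give $\phi\le K\,\mathsf s^\gamma$. Altogether, $\|u-u_0\|_{\mathrm L^2(F)}=O(\mathsf s^\gamma)$.

In the variable $\xi=\log\tan(\theta/2)$, we have $\partial_\xi=\mathsf s\,\partial_\theta$ and
\[
\big(\partial_\xi^2+(N-1)\cos\theta\,\partial_\xi+\Delta\big)(u-u_0)=\Lambda\,\mathsf s^2\,\big(u-u^{p-1}\big)\,.
\]
The operator is uniformly elliptic on $\mathbb R\times F$ and its coefficients have bounded derivatives. Interior $\mathrm W^{2,q}$ and Schauder estimates on slabs of unit length show that $u-u_0$ is $O(\mathsf s^\gamma)$ in $\mathrm C^3$, which proves~\eqref{Adm}.\end{proof}

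\subsection{A preliminary computation}

In this paragraph, $A$ stands either for $\mathcal L$, with $f$ admissible, or for $\Delta$, with $f$ smooth on $F$. We denote by $\Gamma(\cdot,\cdot)$ its carr\'e du champ and write
\[
\Gamma:=\Gamma(f,f)\,,\quad\Gamma_2:=\tfrac12\,A\Gamma-\Gamma(f,Af)\,.
\]
For $m>1$ and $t,x\in\mathbb R$, let
\begin{gather*}
\mathsf K^A_{m,t}:=\Gamma_2-\frac{(Af)^2}m+t\,\Big(\Gamma(f,\Gamma)-\frac2m\,\Gamma\,Af\Big)+\frac{m-1}m\,t^2\,\Gamma^2\,,\\
\Omega_m(x):=\frac14+\frac x{m+2}+\Big(\frac{m-1}{m+2}\,x\Big)^2\,.
\end{gather*}
By the chain rule, if $t\neq0$, then $e^{2tf}\,\mathsf K^A_{m,t}$ is the value of $\Gamma_2-(Af)^2/m$ when $f$ is replaced by $e^{tf}/t$.

\begin{lem}\label{Lem:IBP} With the above notations,
\begin{equation}\label{G2}
\int e^f\,\Gamma_2=\int e^f\,\Big((Af)^2+\tfrac32\,\Gamma\,Af+\tfrac12\,\Gamma^2\Big)\,.
\end{equation}
If $\frac12-t=\frac{m-1}{m+2}\,x$, then
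\begin{equation}\label{K}
\int e^f\,\mathsf K^A_{m,t}=\frac{m-1}m\int e^f\,\Big((Af)^2+(1+x)\,\Gamma\,Af+\Omega_m(x)\,\Gamma^2\Big)\,.
\end{equation}
\end{lem}

\begin{proof} Since $A\,e^f=e^f\,(Af+\Gamma)$, we have
\begin{equation}\label{IBP}
\int e^f\,\Gamma(f,g)=-\int e^f\,Ag=-\int e^f\,g\,(Af+\Gamma)\,.
\end{equation}
The choices $g=\Gamma$ and $g=Af$ give~\eqref{G2}. They also show that the left-hand side of~\eqref{K} is
\[
\int e^f\,\Big[\tfrac{m-1}m\,(Af)^2+\big(\tfrac32-\tfrac{m+2}m\,t\big)\,\Gamma\,Af+\big(\tfrac12-t+\tfrac{m-1}m\,t^2\big)\,\Gamma^2\Big]\,,
\]
and it remains to express $t$ in terms of $x$.\end{proof}

For a function $f$ on $(0,\pi)\times F$, we shall use the notations
\[
y:=f'\,,\quad W:=\nabla f\,,\quad V:=|W|^2\,,\quad D:=\Delta f\,,\quad G:=\tfrac12\,\Delta V-W\cdot\nabla D\,.
\]
Thus $V$ and $G$ are the quantities $\Gamma$ and $\Gamma_2$ for $A=\Delta$.

\begin{lem}\label{Lem:Fibre} For any smooth function $f$ on $F$ and any $x\in\mathbb R$,
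\[
\int_Fe^f\,\Big(D^2+(1+x)\,D\,V+\Omega_k(x)\,V^2\Big)\ge\mu\int_Fe^f\,V\,.
\]
\end{lem}

\begin{proof} If $k\ge2$, by Bochner's formula, $\mathsf K^\Delta_{k,t}-\frac{k-1}k\,\mu\,V$ is the squared norm of the trace free part of $\nabla^2f+t\,W\otimes W$. We conclude with~\eqref{K}. If $k=1$, then $\int_Fe^f\,(3\,D\,V+V^2)=0$ and $\Omega_1(x)=\frac14+\frac x3$, so that the left-hand side is $\int_Fe^f\,(D+V/2)^2$. The claim is then $\int_F(\Delta\psi)^2\ge\mu\int_F|\nabla\psi|^2$ for $\psi=e^{f/2}$.\end{proof}

From now on, $\Gamma$ and $\Gamma_2$ refer to $A=\mathcal L$, and
\[
\av g:=\int g\,e^f\,d\sigma\,.
\]
We have $\Gamma=y^2+V/\mathsf s^2$. Using $\mathsf c'=-\,\mathsf s^{-2}=-\,1-\mathsf c^2$, a direct differentiation gives
\begin{equation}\label{Gamma2}
\Gamma_2=(y')^2+\frac{N\,y^2+2\,\mathsf c\,y\,D+2\,|W'-\mathsf c\,W|^2+\big(1-(N-1)\,\mathsf c^2\big)\,V}{\mathsf s^2}+\frac G{\mathsf s^4}\,.
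\end{equation}

\subsection{An identity for the solutions}

\begin{lem}\label{Lem:EL} Let $u=e^{\beta f}$ solve~\eqref{EL}, with $\beta\neq0$ and $f$ admissible. Then
\begin{equation}\label{Id}
\av{(\mathcal Lf)^2+\big(1+\beta\,(p-1)\big)\,\Gamma\,\mathcal Lf+\big(\beta+\beta^2\,(p-2)\big)\,\Gamma^2}=\ell\,\av\Gamma\,.
\end{equation}
\end{lem}

\begin{proof} The equation reads
\[
Q:=\mathcal Lf+\beta\,\Gamma=\frac\ell{\beta\,(p-2)}\,\big(1-e^{\beta\,(p-2)\,f}\big)\,.
\]
Hence $\Gamma(f,Q)=\big(\beta\,(p-2)\,Q-\ell\big)\,\Gamma$, and~\eqref{Id} is~\eqref{IBP} with $g=Q$.\end{proof}

Identity~\eqref{Id} expresses that the deficit of the inequality is stationary, at a critical point, along the nonlinear diffusion of $\rho=u^p$ with exponent $(p-2+1/\beta)/p$. We shall not need the flow itself.

\section{The symmetry range}\label{Sec:Sym}

In this section we assume that $\alpha\le\FS$, so that $\mu\ge N$ and $\lambda=n$.

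\begin{prop}\label{Prop:Sym} Let $f$ be admissible. If $x\le0$ or $x\ge\frac{n+2}{3\,(n-1)}$, then
\[
\av{(\mathcal Lf)^2+(1+x)\,\Gamma\,\mathcal Lf+\Omega_n(x)\,\Gamma^2}\ge n\,\av\Gamma\,.
\]
\end{prop}

\begin{proof} We can rewrite~\eqref{Gamma2} as
\begin{multline*}
\Gamma_2-\frac{(\mathcal Lf)^2}n-N\,\Gamma=\frac Nn\,\Big(y'-\mathsf c\,y-\frac D{N\,\mathsf s^2}\Big)^2+\frac2{\mathsf s^2}\,|W'-\mathsf c\,W|^2\\
+\frac1{\mathsf s^4}\,\Big(G-\frac{D^2}N-(N-1)\,V\Big)\,.
\end{multline*}
Applied to $e^{tf}/t$, or to $f$ if $t=0$, this shows that
\begin{equation}\label{Pointwise}
\mathsf K^{\mathcal L}_{n,t}-N\,\Gamma\ge\mathsf s^{-4}\,\big(\mathsf K^\Delta_{N,t}-(N-1)\,V\big)\,.
\end{equation}
Let us define $t$ and $z$ by
\[
\frac12-t=\frac{n-1}{n+2}\,x=\frac{N-1}{N+2}\,z\,.
\]
By assumption, either $z\le0$ or $3\,\frac{N-1}{N+2}\,z\ge1$. In both cases,
\[
\Omega_N(z)-\Omega_k(z)=\Big(\frac1{k+2}-\frac1{N+2}\Big)\,z\,\Big[3\,z\,\Big(\frac{N-1}{N+2}+\frac{k-1}{k+2}\Big)-1\Big]\ge0\,.
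\]
By~\eqref{K} and Lemma~\ref{Lem:Fibre}, for each $\theta$ we obtain
\[
\int_Fe^f\,\mathsf K^\Delta_{N,t}\ge\frac{N-1}N\,\mu\int_Fe^f\,V\ge(N-1)\int_Fe^f\,V\,.
\]
Hence $\langle\mathsf K^{\mathcal L}_{n,t}\rangle\ge(n-1)\av\Gamma$ by~\eqref{Pointwise}. We conclude by using~\eqref{K} with $m=n$.\end{proof}

\noindent\emph{Proof of the uniqueness in Theorem~\ref{Thm:T3}, Case}~(i). Let $u$ solve~\eqref{EL} with $\ell\le n$. We set $r:=\frac{p-1}{n+2}<\frac1{n-2}$ and look for $\beta=1/b$. With $x=\beta\,(p-1)$, the condition of Proposition~\ref{Prop:Sym} holds if
\begin{equation}\label{b}
b\neq0\quad\mbox{and}\quad b\le3\,(n-1)\,r\,.
\end{equation}
Moreover,
\[
\mathsf R(b):=b^2\,\big(\beta+\beta^2\,(p-2)-\Omega_n(x)\big)=-\,\frac{b^2}4+(1-r)\,b+p-2-(n-1)^2\,r^2\,.
\]
We claim that $\mathsf R(b)>0$ for some $b$ satisfying~\eqref{b}.

\smallskip\noindent1) If $r\ge\frac2{3n-1}$, then $b=2\,(1-r)$ is at most $3\,(n-1)\,r$ and
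\[
\mathsf R(b)=n\,r\,\big(1-(n-2)\,r\big)>0\,.
\]
If this value of $b$ is zero, we replace it by a small negative number.

\smallskip\noindent2) If $r<\frac2{3n-1}$, we take $b=3\,(n-1)\,r$. Since $13\,n-1<6\,(3\,n-1)$,
\[
\mathsf R(b)=p-2+(n-1)\,r\,\Big(3-\frac{13\,n-1}4\,r\Big)>0\,.
\]

The function $f=b\,\log u$ is admissible by Lemma~\ref{Lem:Reg}. Lemma~\ref{Lem:EL} and Proposition~\ref{Prop:Sym} give
\[
(n-\ell)\av\Gamma+b^{-2}\,\mathsf R(b)\av{\Gamma^2}\le0\,.
\]
Hence $u$ is constant, and $u=1$.\qed

\section{The symmetry breaking range}\label{Sec:Breaking}

In this section we assume that $0<\eta<1$ and $N\ge4$, so that $\lambda=\eta\,(\eta+N)$. Let
\begin{gather*}
\delta:=\frac\eta\mu=\frac1{N-1+\eta}\,,\quad\kappa:=\frac\eta{N+3\,\eta}\,,\quad a:=(1-\eta)\,(N+\eta)\,,\\
t:=\frac32\;\frac{1-\eta+\eta\,\delta\,(1-2\,\kappa)}{2-\eta+\eta\,\delta}\,,\quad\varepsilon(\theta):=\delta^2\,\big(1+a\cos^2\theta\big)\,.
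\end{gather*}
We note for later use that
\begin{equation}\label{Rel}
\delta\,(N-2+\eta)=1-\delta\,,\quad\delta\,a=(1-\eta)\,(1+\delta)\,,\quad\lambda=\mu\,(1+\delta)\,.
\end{equation}

\subsection{A decomposition adapted to the first eigenfunctions}

With $D_t:=D+t\,V$, we define
\[
X:=y'-\eta\,\mathsf c\,y-\frac{\delta\,D_t}{\mathsf s^2}\,,\quad Y:=y+\delta\,\mathsf c\,D_t\,,\quad Z:=W'-\eta\,\mathsf c\,W\,.
\]
The linear parts of these three quantities vanish if $f=\mathsf s^\eta\,\omega_1$.

\begin{lem}\label{Lem:Dec} If $f$ is admissible, then
\[
\av{\Gamma_2-\lambda\,\Gamma}=\av{\mathsf T_0+\frac{a\,Y^2+\mathsf T_1}{\mathsf s^2}+\frac{\mathsf T_2}{\mathsf s^4}}
\]
where, with $\nu:=2\,\delta\,(3-2\,t-3\,\kappa)$,
\begin{align*}
\mathsf T_0&:=X^2+3\,\kappa\,y^2\,X+\kappa\,y^4\,,\\
\mathsf T_1&:=2\,(1+\delta)\,|Z|^2+\nu\,y\,W\cdot Z+\delta\,(1-t)\,(2-3\,\kappa)\,y^2\,V\,,\\
\mathsf T_2&:=G-\varepsilon\,D_t^2-(1-\varepsilon)\,\mu\,V\,.
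\end{align*}
\end{lem}

\begin{proof} We write $g\equiv h$ if $\av g=\av h$, and set $P:=W\cdot W'$. Integrations by parts in $\theta$ and on $F$ amount to the rules
\begin{equation}\label{Rules}
g'+(y+N\,\mathsf c)\,g\equiv0\,,\quad g\,D_t\equiv-\,W\cdot\nabla g-(1-t)\,g\,V\,.
\end{equation}
By~\eqref{Gamma2}, we have $\Gamma_2-\lambda\,\Gamma=\mathsf A+\mathsf B/\mathsf s^2+G/\mathsf s^4$ with
\begin{align*}
\mathsf A&:=(y')^2+\big(N\,\mathsf s^{-2}-\lambda\big)\,y^2\,,\\
\mathsf B&:=2\,\mathsf c\,y\,D+2\,|W'|^2-4\,\mathsf c\,P+\big(1-\lambda-(N-3)\,\mathsf c^2\big)\,V\,.
\end{align*}

\noindent1) \emph{The radial terms.} The first rule with $g=\mathsf c\,y^2$ and $g=y^3$ gives
\[
2\,\mathsf c\,y\,y'+\mathsf c\,y^3+\big((N-1)\,\mathsf c^2-1\big)\,y^2\equiv0\,,\quad3\,y^2\,y'+y^4+N\,\mathsf c\,y^3\equiv0\,.
\]
We multiply these relations by $-\,\eta$ and $\kappa$ respectively and add them to $\mathsf A$. With $U:=y'-\eta\,\mathsf c\,y$, the terms in $\mathsf c\,y^3$ cancel and
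\[
\mathsf A\equiv U^2+3\,\kappa\,y^2\,U+\kappa\,y^4+a\,y^2/\mathsf s^2\,.
\]
Completing the squares $X^2$ and $Y^2$ turns this into
\[
\mathsf A\equiv\mathsf T_0+\frac{a\,Y^2+\mathsf M}{\mathsf s^2}-\frac{\varepsilon\,D_t^2}{\mathsf s^4}\,,\quad\mathsf M:=\delta\,\big(2\,y'-2\,(\eta+a)\,\mathsf c\,y+3\,\kappa\,y^2\big)\,D_t\,.
\]

\noindent2) \emph{The mixed terms.} The second rule, which is also valid with $t=0$, gives
\begin{gather*}
\frac{\mathsf c\,y\,D_t}{\mathsf s^2}\equiv-\,\frac{\mathsf c\,P+(1-t)\,\mathsf c\,y\,V}{\mathsf s^2}\,,\quad\frac{\mathsf c\,y\,D}{\mathsf s^2}\equiv-\,\frac{\mathsf c\,P+\mathsf c\,y\,V}{\mathsf s^2}\,,\\
\frac{y^2\,D_t}{\mathsf s^2}\equiv-\,\frac{2\,y\,P+(1-t)\,y^2\,V}{\mathsf s^2}\,,\quad\frac{y'\,D_t}{\mathsf s^2}\equiv-\,\frac{W\cdot W''+(1-t)\,y'\,V}{\mathsf s^2}\,.
\end{gather*}
We transform the last expression by the first rule, with $g=P/\mathsf s^2$ and $g=y\,V/\mathsf s^2$, and get
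\[
\frac{y'\,D_t}{\mathsf s^2}\equiv\frac{|W'|^2+(N-2)\,\mathsf c\,P+(3-2\,t)\,y\,P+(1-t)\,\big(y^2+(N-2)\,\mathsf c\,y\big)\,V}{\mathsf s^2}\,.
\]
Let $\zeta:=\eta\,(1+\delta)$. By~\eqref{Rel}, $\delta\,(N-2+\eta+a)=2-\zeta$. Therefore $(\mathsf B+\mathsf M)/\mathsf s^2\equiv\mathsf B_1/\mathsf s^2$, where
\begin{multline*}
\mathsf B_1:=2\,(1+\delta)\,|W'|^2-2\,(1+\zeta)\,\mathsf c\,P+\nu\,y\,P+\delta\,(1-t)\,(2-3\,\kappa)\,y^2\,V\\
+\big(2\,(1-t)\,(2-\zeta)-2\big)\,\mathsf c\,y\,V+\big(1-\lambda-(N-3)\,\mathsf c^2\big)\,V\,.
\end{multline*}

\noindent3) \emph{The cancellation.} The first rule with $g=\mathsf c\,V/\mathsf s^2$ shows that $\mathsf B_2/\mathsf s^2\equiv0$, where
\[
\mathsf B_2:=2\,\mathsf c\,P+\mathsf c\,y\,V+\big((N-3)\,\mathsf c^2-1\big)\,V\,.
\]
In $\mathsf B_1+(1-\zeta)\,\mathsf B_2$, the coefficient of $\mathsf c\,P$ is $-\,4\,\eta\,(1+\delta)$, which is the one of $2\,(1+\delta)\,|Z|^2$. Since $y\,P=y\,W\cdot Z+\eta\,\mathsf c\,y\,V$, we find that
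\begin{multline*}
\mathsf B_1+(1-\zeta)\,\mathsf B_2=\mathsf T_1+\big(2\,(1-t)\,(2-\zeta)-1-\zeta+\eta\,\nu\big)\,\mathsf c\,y\,V\\
-\big(\lambda-\zeta+\zeta\,(N-3+2\,\eta)\,\mathsf c^2\big)\,V\,.
\end{multline*}
The coefficient of $\mathsf c\,y\,V$ is equal to
\[
3\,(1-\eta)+3\,\eta\,\delta\,(1-2\,\kappa)-2\,t\,(2-\eta+\eta\,\delta)\,,
\]
which is zero by our choice of $t$. Finally, using $\zeta=\mu\,\delta\,(1+\delta)$ and~\eqref{Rel},
\[
\lambda-\zeta=\mu\,(1-\delta^2)\,,\quad\zeta\,(N-3+2\,\eta)=\mu\,\big(1-\delta^2\,(1+a)\big)\,.
\]
The coefficient of $V$ is therefore $-\,(1-\varepsilon)\,\mu/\mathsf s^2$, and the proof is complete.\end{proof}

\subsection{The sign of the angular term}

Let $\tau:=2\,t-1$. For $m\ge1$, $0\le\varepsilon<1$ and $\tau\in\mathbb R$, we set $h:=\frac12-\varepsilon\,\tau$ and
\[
\Phi(m,\varepsilon,\tau):=\frac h2-\frac h{m+2}-\frac{\varepsilon\,\tau^2}4-\Big(\frac{m-1}{m+2}\Big)^2\,\frac{h^2}{1-\varepsilon}\,.
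\]

\begin{lem}\label{Lem:Ang} For any $\theta\in[0,\pi]$, we have $\varepsilon(\theta)<1$ and $\Phi(k,\varepsilon(\theta),\tau)>0$. Moreover, for any $\theta\in(0,\pi)$,
\[
\int_Fe^f\,\mathsf T_2\ge\Phi(k,\varepsilon(\theta),\tau)\int_Fe^f\,V^2\,.
\]
\end{lem}

\begin{proof} 1) \emph{The range of the parameters.} We have $\kappa\le\frac17$ and $\delta<\frac1{N-1}$. From the definition of $t$, we read that $0<t\le\frac34$, that is, $-1<\tau\le\frac12$. Since $a\le N$,
\[
\varepsilon\le\varepsilon_0:=\frac{N+1}{(N-1)^2}\le\frac59\,.
\]
If $\tau<0$, we have a better bound. Indeed, $t<\frac12$ means that
\[
2\,(1-\eta)<1-\eta\,\delta\,(2-6\,\kappa)\le1-\eta\,\delta=(N-1)\,\delta\,.
\]
Hence $\eta>\frac12$ and $1+a=2-\eta+(1-\eta)/\delta<\frac{N+2}2$, so that
\[
\varepsilon<\frac{2\,(N+2)}{(2\,N-1)^2}<\frac1N
\]
because $2\,N^2-8\,N+1>0$.

\smallskip\noindent2) \emph{The inequality.} By~\eqref{G2},
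\[
\int_Fe^f\,\big(G-\varepsilon\,D_t^2\big)=\int_Fe^f\,\Big((1-\varepsilon)\,D^2+\big(\tfrac32-2\,\varepsilon\,t\big)\,D\,V+\big(\tfrac12-\varepsilon\,t^2\big)\,V^2\Big)\,.
\]
We apply Lemma~\ref{Lem:Fibre} with $x=h/(1-\varepsilon)$, for which $(1-\varepsilon)\,(1+x)=\frac32-2\,\varepsilon\,t$, and observe that $\frac12-\varepsilon\,t^2-(1-\varepsilon)\,\Omega_k(x)=\Phi(k,\varepsilon,\tau)$.

\smallskip\noindent3) \emph{The positivity.} The function $\Phi$ is concave separately in each of the variables $1/(m+2)$, $\varepsilon$ and $\tau$. It is therefore enough to evaluate it at the vertices of a box. We have
\[
\Phi(m,0,\tau)=\frac{4\,m-1}{4\,(m+2)^2}>0\,,\quad\Phi(1,\varepsilon,\tau)=\frac1{12}-\frac\varepsilon6\,\Big(\tau+\frac32\,\tau^2\Big)\,.
\]
The second expression is positive if $-1\le\tau\le\frac12$ and $\varepsilon\le\frac59$, because $\tau+\frac32\,\tau^2\le\frac78$. For $m=N\ge4$, we find
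\begin{gather*}
\Phi(N,\varepsilon_0,0)=\frac{3\,N^3-12\,N^2+4\,N-1}{4\,N\,(N-3)\,(N+2)^2}>0\,,\\
\Phi\big(N,\varepsilon_0,\tfrac12\big)=\frac{15\,N^3-57\,N^2+4\,N-4}{16\,(N-1)^2\,(N+2)^2}>0\,,\qquad\Phi\big(N,\tfrac1N,-1\big)=0\,.
\end{gather*}
Thus $\Phi>0$ on $[1,N]\times[0,\varepsilon_0]\times[0,\frac12]$, and $\Phi\ge0$ on $[1,N]\times[0,\frac1N]\times\{-1\}$. Since $\frac1N\le\varepsilon_0$, the concavity in $\tau$ shows that $\Phi>0$ on $[1,N]\times[0,\frac1N]\times(-1,0]$. By~1), this covers all cases.\end{proof}

\subsection{An integrated curvature inequality}

We can now define
\begin{equation}\label{pstar}
\vartheta_\star:=\min\Big\{\frac\kappa2\,,\;\frac\delta{10}\,,\;\Phi\big(k,\delta^2,\tau\big)\,,\;\Phi\big(k,\delta^2\,(1+a),\tau\big)\Big\}\,,\quad p_\star:=2+4\,\vartheta_\star\,.
\end{equation}
By Lemma~\ref{Lem:Ang}, $\vartheta_\star>0$. We also have $p_\star<2^*$ because $\delta<\frac1{n-2}$.

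\begin{prop}\label{Prop:Breaking} If $f$ is admissible, then
\[
\av{\Gamma_2}\ge\lambda\av\Gamma+\vartheta_\star\av{\Gamma^2}\,.
\]
\end{prop}

\begin{proof} We estimate the terms of Lemma~\ref{Lem:Dec}. First,
\[
\mathsf T_0\ge\kappa\,\big(1-\tfrac94\,\kappa\big)\,y^4\ge\vartheta_\star\,y^4\,.
\]
Next, let $b_1:=1-t\in[\frac14,1]$ and $b_2:=2-3\,\kappa\in[\frac32,2]$, so that $\nu=2\,\delta\,(2\,b_1+b_2-1)$. We minimize $\mathsf T_1$ with respect to $Z$ and use $\frac\delta{1+\delta}=\frac1{N+\eta}\le\frac14$ to get
\[
\mathsf T_1\ge\delta\,\Big(b_1\,b_2-\tfrac18\,(2\,b_1+b_2-1)^2\Big)\,y^2\,V\,.
\]
The factor in parentheses is concave in $b_1$ and in $b_2$. Its smallest value at the vertices of the rectangle is $\frac7{32}$. Hence $\mathsf T_1\ge2\,\vartheta_\star\,y^2\,V$. Finally, Lemma~\ref{Lem:Ang} and the concavity of $\Phi$ in $\varepsilon$ show that $\int_Fe^f\,\mathsf T_2\ge\vartheta_\star\int_Fe^f\,V^2$ for each $\theta$. Since $a>0$ and $\Gamma^2=y^4+2\,y^2\,V/\mathsf s^2+V^2/\mathsf s^4$, the result follows.\end{proof}

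\noindent\emph{Proof of the uniqueness in Theorem~\ref{Thm:T3}, Case}~(ii). Let $u$ solve~\eqref{EL} with $\ell\le\lambda$. The function $f=2\,(p-1)\log u$ is admissible by Lemma~\ref{Lem:Reg}. With $\beta=\frac1{2\,(p-1)}$, we deduce from~\eqref{Id} and~\eqref{G2} that
\[
\av{\Gamma_2}=\ell\av\Gamma+\vartheta\av{\Gamma^2}\,,\quad\vartheta:=\frac{(p-2)\,(2\,p-3)}{4\,(p-1)^2}<\frac{p-2}4\le\vartheta_\star\,.
\]
By Proposition~\ref{Prop:Breaking}, $\av{\Gamma^2}=0$. Hence $u=1$.\qed

\section{From rigidity to optimal constants}\label{Sec:Constants}

This section completes the proofs of the three theorems.

\medskip\noindent\emph{Upper bound.} Let $\varphi$ be the one of the two eigenfunctions $\cos\theta$ and $\mathsf s^\eta\,\omega_1$ whose eigenvalue is $\lambda$. It is bounded and has zero average. For $u=1+\epsilon\,\varphi$, as $\epsilon\to0$,
\begin{equation}\label{Lin}
\int\Gamma(u,u)\,d\sigma=\lambda\,\epsilon^2\,\|\varphi\|_2^2\,,\quad\frac{\|u\|_p^2-\|u\|_2^2}{p-2}=\epsilon^2\,\|\varphi\|_2^2+o(\epsilon^2)\,.
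\end{equation}
Therefore $\mathcal C(p)\le\lambda_\star$ for any $p\in[1,2^*]$.

\medskip\noindent\emph{The case $2<p<2^*$.} Assume (i) or (ii), and consider
\[
\mathsf m(\ell):=\inf_{u\in\mathrm H^1\setminus\{0\}}\frac{(p-2)\int\Gamma(u,u)\,d\sigma+\ell\,\|u\|_2^2}{\|u\|_p^2}\,.
\]
By compactness, there is a nonnegative minimizer, and a multiple of it solves~\eqref{EL}. If $\ell>\lambda$, then $\mathsf m(\ell)<\ell$ by~\eqref{Lin}, so that this solution is not constant. This completes the proof of Theorem~\ref{Thm:T3}. If $\ell=\lambda$, the minimizer is constant and $\mathsf m(\lambda)=\lambda$, which means that $\mathcal C(p)\ge\lambda_\star$.

\medskip\noindent\emph{The endpoints.} For a given $u\in\mathrm H^1$, we can pass to the limit in~\eqref{Ineq} as $p\to2_+$, and also as $p\to2^*$ if $\alpha\le\FS$. The corresponding constants are therefore equal to $\lambda_\star$.

\medskip\noindent\emph{The case $1\le p<2$.} We use the argument of W.~Beckner,~\cite{Be89}. The logarithmic Sobolev inequality implies~\eqref{Hyper} and, by linearization, that the spectrum of $-\mathcal L$ is contained in $\{0\}\cup[\lambda,\infty)$. For $p\in(1,2)$, let $T$ be such that $e^{-2\lambda T}=p-1$. Since $z\mapsto(1-e^{-2zT})/z$ is decreasing, the spectral theorem gives
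\[
\|u\|_2^2-\|u\|_p^2\le\|u\|_2^2-\|e^{T\mathcal L}u\|_2^2\le\frac{2-p}\lambda\int\Gamma(u,u)\,d\sigma\,.
\]
The case $p=1$ is obtained in the limit. Theorems~\ref{Thm:T1} and~\ref{Thm:T2} are proved.\qed

\medskip We close with some remarks on what is left open.
\begin{enumerate}
\item[(i)] The restriction on $n$ in Theorem~\ref{Thm:T2} comes from the poles. There, the coefficient $1-\varepsilon$ of $\mathsf T_2$ has the sign of $n-4+2\,\eta$, and some of the integrals may diverge if this number is not positive. We do not know whether $\mathcal C(2)=\lambda_\star$ for all $\alpha>\FS$ when $d<n<5$.
\item[(ii)] No attempt has been made to optimize $p_\star$. For $\alpha>\FS$ and $p_\star<p\le2^*$, the value of $\mathcal C(p)$ remains unknown.
\item[(iii)] The two cases of Theorem~\ref{Thm:T3} describe different transitions. If $\alpha<\FS$, the constant solution loses its stability at $\ell=\lambda$ in the direction of the rotationally invariant function $\cos\theta$. If $\alpha>\FS$, it does so in the directions $(\sin\theta)^\eta\,\omega_i$, which break this invariance. In both cases, no other solution exists before this threshold.
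\end{enumerate}

\end{document}
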